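\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\gauss}[2]{\left[\begin{smallmatrix}{#1}\\{#2}\end{smallmatrix}\right]_{q}}
\def\F{\mathbb F}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cR{\mathcal R}

\begin{document}

\title{Subspace codes from four line spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the lower bound of Cossidente, Kurz, Marino and Pavese for $A_q(12,4;4)$, the maximum number of $4$-subspaces of $\F_q^{12}$ at pairwise subspace distance at least $4$. The code is built in one step from lifted Gabidulin codes and four explicit line spreads of $\F_q^4$. It needs no parallelism and no auxiliary code in $\F_q^8$, and it exceeds their bound for every $q$.

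\medskip\noindent\textbf{Keywords:} constant--dimension subspace code; lifted MRD code; line spread.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power. The \emph{subspace distance} between two $k$-dimensional subspaces $W,W'$ of $\F_q^n$ is $2k-2\dim(W\cap W')$. Families of subspaces that are far apart in this metric correct errors in random network coding \cite{KK}. One therefore asks for the maximum size $A_q(n,d;k)$ of a family of $k$-dimensional subspaces with pairwise distance at least $d$; see \cite{survey} for an overview.

Cossidente, Kurz, Marino and Pavese developed several ways of assembling such families from smaller ones. The result of theirs that we treat here, \cite[Theorem~5.4]{CKMP}, states that $A_q(12,4;4)\ge B_q$ for all $q$, where
\begin{equation}\label{eq_B}
\begin{split}
B_q={}&q^{24}+q^{20}+q^{19}+3q^{18}+2q^{17}+3q^{16}+q^{15}+q^{14}+2q^{12}+q^{11}\\
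&+3q^{10}+2q^9+4q^8+2q^7+4q^6+2q^5+3q^4+q^3+q^2+1 .
\end{split}
\end{equation}
We prove the stronger inequality $A_q(12,4;4)>B_q+q^{15}$ by a direct construction. The only outside facts used are basic linear algebra and the bound on the number of roots of a polynomial.

Section~\ref{sec_prelim} provides the two ingredients, and Section~\ref{sec_known} describes the earlier proof and related work. The construction and the bound, Theorem~\ref{thm_main}, are in Section~\ref{sec_construction}. Section~\ref{sec_further}, on which the proof does not depend, deals with other parameters. There we show in particular that, for $n\ge10$ and $q$ large enough, the construction meets the Etzion--Silberstein bound for codes containing a lifted MRD code.

\section{Preliminaries}\label{sec_prelim}

All dimensions are vector space dimensions over $\F_q$. Subspaces of dimension $2$ and $4$ are called \emph{lines} and \emph{solids}, and subspaces meeting only in $0$ are called \emph{disjoint}. An \emph{$(n,\Lambda,d;k)_q$ constant--dimension code} (CDC) is a set of $\Lambda$ $k$-subspaces of $\F_q^n$ with pairwise distance at least $d$; we write $\star$ for an unspecified size. For $d=k=4$ this means that distinct codewords meet in dimension at most $2$. The number of lines of $\F_q^m$ is denoted by $\gauss{m}{2}$.

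Given a subspace $S$ of a vector space $V$, we write $\overline W$ for the image of $W\le V$ in $V/S$. The quotient map sends $W\cap W'$ into $\overline W\cap\overline{W'}$ with kernel $W\cap W'\cap S$. Hence
\begin{equation}\label{eq_key}
\dim(W\cap W')\le \dim(W\cap W'\cap S)+\dim\big(\overline W\cap\overline{W'}\big).
\end{equation}

The first ingredient is a lifted maximum rank distance (LMRD) code, namely the lifting \cite{KK,SKK} of a Delsarte--Gabidulin code \cite{Del,Gab}. The following properties are well known, see \cite[Section~II]{ES}.

\begin{lemma}\label{lemma_lift}
Let $K$ be a subspace of codimension $4$ in a vector space $Z$, with $t=\dim K\ge4$. There is a set $\cL(Z,K)$ of $q^{3t}$ solids of $Z$, disjoint from $K$ and pairwise meeting in dimension at most $2$, such that every line of $Z$ disjoint from $K$ lies in exactly $q^t$ of them.
\end{lemma}
\begin{proof}
Identify $Z$ with $U\times\F_{q^t}$ and $K$ with $0\times\F_{q^t}$, where $U$ is a $4$-subspace of $\F_{q^t}$. Take the graphs of the linear maps
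$$
U\to\F_{q^t},\qquad u\mapsto a_0u+a_1u^q+a_2u^{q^2}\qquad(a_0,a_1,a_2\in\F_{q^t}).
$$
Two different polynomials of this form agree on at most $q^2$ elements, so their graphs meet in dimension at most $2$.

A line disjoint from $K$ is the graph of a linear map $T\to\F_{q^t}$, where $T$ is a line of $U$. Two different polynomials with the same $a_2$ agree on at most $q$ elements, so they differ on $T$. Thus, for each of the $q^t$ values of $a_2$, the $q^{2t}$ pairs $(a_0,a_1)$ produce each of the $q^{2t}$ linear maps $T\to\F_{q^t}$ exactly once.
\end{proof}

A \emph{spread} of $\F_q^4$ is a set of lines containing every nonzero vector exactly once; it has $q^2+1$ members. Our second ingredient consists of the regular spread and three copies of the Hall spread. Spreads of these two kinds also occur in classical constructions of parallelisms, see e.g.\ \cite{JP}.

\begin{lemma}\label{lemma_spreads}
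There are four spreads of $\F_q^4$, no two of which share a line.
\end{lemma}
\begin{proof}
Let $E=\F_{q^2}$ and identify $\F_q^4$ with $E\times E$. The lines $D_a=\{(x,ax):x\in E\}$, $a\in E$, and $0\times E$ form a spread $\cR$. A second spread is
$$
\cH=\{D_a: a\in E\setminus\F_q\}\cup\{P\times P: P\le E,\ \dim P=1\}.
$$
Indeed, a nonzero vector $(x,y)$ lies only in $D_{y/x}$ if $x,y$ are linearly independent over $\F_q$, and otherwise only in $P\times P$ with $P=\langle x,y\rangle$.

For $b\in E^*$ let $\cH_b$ be the image of $\cH$ under the linear bijection $(x,y)\mapsto(x,b(y+x^q))$. The image of $D_a$ is the graph of $x\mapsto abx+bx^q$, which determines the coefficient $b$. The image of $P\times P$ has first projection $P$ and meets $0\times E$ in $0\times bP$, so it is not a graph and it determines the coset $b\F_q^*$. Neither image belongs to $\cR$. Since $E^*/\F_q^*$ has $q+1\ge3$ elements, we can take $\cR$ and the spreads $\cH_b$ for three values of $b$ in different cosets.
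\end{proof}

\section{Known constructions and bounds}\label{sec_known}

The proof in \cite{CKMP} has two stages. The first produces an $(8,\Lambda,4;4)_q$-CDC with
$$
\Lambda=q^{12}+q^2(q^2+1)^2(q^2+q+1)+1 .
$$
It uses Lemmas~4.1, 4.3 and~4.4 of that paper, Delsarte's rank distribution of MRD codes, and the following theorem of Denniston \cite{Den} and Beutelspacher \cite{Beu}: for every $q$, the lines of $\F_q^4$ can be partitioned into $q^2+q+1$ spreads. Such a partition is a \emph{parallelism}. The second stage, \cite[Lemma~5.3]{CKMP}, arranges modified copies of this code in $\F_q^{12}$.

The first stage can be replaced by the construction of Etzion and Silberstein \cite[Section~V]{ES}, which also needs a parallelism, or by the geometric construction in \cite{CP}. The second can be phrased through the linkage construction in the form given in \cite{note}. Each of these routes must first build the code in $\F_q^8$. Bounds for $A_q(12,4;4)$ beyond $B_q$ were later obtained from the mixed dimension construction and its refinements \cite{LCLL,LF}. Our aim is a simple proof, and we do not claim that Theorem~\ref{thm_main} gives the largest known code for every $q$.

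The work closest to ours is \cite{ES}, its generalization to the coset construction \cite{HK}, and the construction of Silberstein and Trautmann \cite[Section~IV]{ST}. From these we take the idea of adding to an LMRD code solids that meet its special subspace $S$ in a line, and of matching classes of lines of $S$ with classes of lines of the quotient. The difference is in the classes of lines of $S$. In \cite{ES,HK} they are (partial) spreads. We instead sort the lines by the first of a few fixed subspaces that they avoid. Lines of one class may then intersect, and the classes are so large that four of them suffice.

\section{A construction based on line spreads}\label{sec_construction}

\begin{lemma}\label{lemma_construction}
Let $S$ be an $m$-subspace of $V=\F_q^{m+4}$, where $m\ge6$. Let $K_1,\dots,K_r$ be $(m-2)$-subspaces of $S$, and let $N$ be the number of lines of $S$ disjoint from at least one $K_i$. Suppose that $V/S$ has spreads $\Sigma_1,\dots,\Sigma_r$, no two of which share a line. Then there is an $(m+4,\star,4;4)_q$-CDC that contains $\cL(V,S)$ and has cardinality
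$$
q^{3m}+(q^2+1)q^{m-2}N+A_q(m,4;4).
$$
\end{lemma}
\begin{proof}
The \emph{colour} of a line of $S$ is the least $i$, if there is one, such that the line is disjoint from $K_i$.

For $X\in\Sigma_i$ let $Z_X\le V$ be the preimage of $X$, so that $K_i$ has codimension $4$ in $Z_X$. Each $W\in\cL(Z_X,K_i)$ satisfies $W+K_i=Z_X$. Hence $\overline W=X$, and $W\cap S$ is a line. Put
$$
\cC_{i,X}=\{W\in\cL(Z_X,K_i): W\cap S\text{ has colour }i\}.
$$
By Lemma~\ref{lemma_lift}, every line of colour $i$ equals $W\cap S$ for exactly $q^{m-2}$ members $W$ of $\cC_{i,X}$. So the sizes of all the sets $\cC_{i,X}$ add up to $(q^2+1)q^{m-2}N$.

Our code is the union of $\cL(V,S)$, the sets $\cC_{i,X}$, and a largest $(m,\star,4;4)_q$-CDC $\cA$ inside $S$. Each of these parts has minimum distance at least $4$, and their members meet $S$ in dimension $0$, $2$ and $4$, respectively. Take $W$ and $W'$ from different parts and apply \eqref{eq_key}.
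\begin{itemize}
\item If $\dim(W\cap S)=j$ and $\dim(W'\cap S)\ge j+2$, then $\dim\overline{W'}\le2-j$, and so $\dim(W\cap W')\le j+(2-j)$.
\item If $W\in\cC_{i,X}$ and $W'\in\cC_{i,X'}$ with $X\ne X'$, then $X$ and $X'$ are disjoint, and so $\dim(W\cap W')\le2+0$.
\item If $W\in\cC_{i,X}$ and $W'\in\cC_{i',X'}$ with $i\ne i'$, then the lines $W\cap S$ and $W'\cap S$ differ because their colours do, and $X\neq X'$ because $\Sigma_i$ and $\Sigma_{i'}$ share no line. So $\dim(W\cap W')\le1+1$.
\end{itemize}
Up to exchanging $W$ and $W'$, these are all the cases. Thus no solid lies in two parts, and the union has minimum distance at least $4$.
\end{proof}

\begin{theorem}\label{thm_main}
For every prime power $q$ we have $A_q(12,4;4)\ge M_q+A_q(8,4;4)$, where
$$
M_q=q^{24}+q^{20}+q^{19}+3q^{18}+3q^{17}+4q^{16}-2q^{14}-2q^{13}-q^{12}-q^{11}+3q^{10}-q^9 .
$$
Moreover $M_q>B_q+q^{15}$. In particular, $A_q(12,4;4)\ge B_q$.
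\end{theorem}
\begin{proof}
We use Lemma~\ref{lemma_construction} with $m=8$, $r=4$ and the spreads of Lemma~\ref{lemma_spreads}. Write $S=\F_q^2\times\F_q^2\times\F_q^2\times\F_q^2$, and let $K_i$ consist of the vectors whose $i$th component is zero.

The row space of a $2\times8$ matrix $(G_1|G_2|G_3|G_4)$ with $2\times2$ blocks is a line disjoint from $K_i$ exactly when $G_i$ is invertible. The lines of colour $i$ therefore correspond bijectively to the matrices in which $G_i$ is the identity and $G_1,\dots,G_{i-1}$ are singular. There are $s=q^4-(q^2-1)(q^2-q)=q^3+q^2-q$ singular $2\times2$ matrices, so
\begin{align*}
N&=q^{12}+sq^8+s^2q^4+s^3\\
&=q^{12}+q^{11}+2q^{10}+2q^9+2q^8-2q^7-4q^6+3q^4-q^3 .
\end{align*}
This gives $q^{24}+(q^2+1)q^6N=M_q$ and proves the first claim.

Subtracting \eqref{eq_B}, we get $M_q-B_q=q^{17}+q^{16}-q^{15}-R$, where
$$
R=3q^{14}+2q^{13}+3q^{12}+2q^{11}+3q^9+4q^8+2q^7+4q^6+2q^5+3q^4+q^3+q^2+1 .
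$$
As $R\le4(q^{14}+\dots+q+1)<4q^{15}$, it follows that $M_q-B_q>q^{15}(q^2+q-5)\ge q^{15}$.
\end{proof}

For example, $q=2$ gives $N=9256$ and $M_2=19\,739\,136$, whereas $B_2=19\,660\,413$.

\section{Further parameters}\label{sec_further}

By iterating their construction, the authors of \cite{CKMP} show that $A_q(16,4;4)$ is at least
$$
q^{12}B_q+(q^8+q^4+1)\,q^2(q^2+1)^2(q^2+q+1)+1 .
$$
The last two summands total at most $q^{20}$, so this bound is implied by the following one.

\begin{cor}
$A_q(16,4;4)\ge q^{12}M_q>q^{12}B_q+q^{27}$.
\end{cor}
\begin{proof}
We use the standard lifting, see e.g.\ \cite[Theorem~19]{ST}. Let $S$ be a solid of $V=\F_q^{16}$, and take a $(12,M_q,4;4)_q$-CDC in $V/S$. Form the union of the codes $\cL(Z,S)$, where $Z$ runs through the preimages of its codewords. By \eqref{eq_key}, solids coming from different preimages meet in dimension at most $0+2$.
\end{proof}

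Etzion and Silberstein \cite[Theorem~11]{ES} proved that an $(m+4,\star,4;4)_q$-CDC with $m\ge4$ that contains an LMRD code has at most
\begin{equation}\label{eq_ES}
q^{3m}+(q^2+1)q^{m-2}\gauss{m}{2}+A_q(m,4;4)
\end{equation}
codewords, and they attained this bound for $m=4$. For $m\ge6$, Construction~Ia of \cite{ST} reaches the same expression without the factor $q^2+1$, under a condition on $q$. If we allow ourselves a parallelism, Lemma~\ref{lemma_construction} closes this gap for large $q$.

\begin{cor}
If $m\ge6$ and $q^2+q+1\ge\binom m2$, then the bound \eqref{eq_ES} is attained. In particular, it is attained in $\F_q^{12}$ for all $q\ge5$.
\end{cor}
\begin{proof}
In $S=\F_q^m$ take the $\binom m2$ subspaces defined by the vanishing of two coordinates. A generator matrix of a line has an invertible $2\times2$ submatrix, so every line is disjoint from one of these subspaces and $N=\gauss m2$. Now apply Lemma~\ref{lemma_construction} with $\binom m2$ spreads from a parallelism.
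\end{proof}

The other two theorems of \cite{CKMP}, Theorems~5.5 and~5.7, apply the second stage of Section~\ref{sec_known} to particular codes in a space of twice the codeword dimension. We do not rebuild those codes. For completeness we note that the second stage, in the form needed there, also follows quickly from \eqref{eq_key}. The next lemma is a rearrangement of their argument.

\begin{lemma}
Let $2\le\delta\le k$ and $\mu=q^{k(k-\delta+1)}$. Suppose that a $(2k,\Lambda,2\delta;k)_q$-CDC $\cC$ contains an LMRD code $\cL$ of size $\mu$, together with the $k$-subspace $S_0$ that is disjoint from all members of $\cL$. Then
$$
A_q(3k,2\delta;k)\ge\mu\Lambda+(q^k+1)(\Lambda-\mu-1)+1 .
$$
\end{lemma}
\begin{proof}
Every $(k-\delta+1)$-subspace disjoint from $S_0$ lies in a member of $\cL$, see \cite[Lemma~4]{ES}. So each $W\in\cC'=\cC\setminus(\cL\cup\{S_0\})$ satisfies $\delta\le\dim(W\cap S_0)\le k-\delta$.

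Fix a $k$-subspace $S$ of $V=\F_q^{3k}$. In $V/S$ choose a copy of $\cC$ and a set of $q^k+1$ pairwise disjoint $k$-subspaces. Place a copy of $\cL$ in the preimage of each of the former $\Lambda$ subspaces, and a copy of $\cC'$ in the preimage of each of the latter, always with $S$ in the role of $S_0$. Finally add $S$, which meets all these codewords in dimension at most $k-\delta$.

For codewords from different copies, \eqref{eq_key} gives the bound $0+(k-\delta)$ if at least one of them comes from $\cL$, and $(k-\delta)+0$ otherwise.
\end{proof}

\end{document}
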